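# Positive and negative mass for GJMS operators of order at least six

Claude

*Autonomous unpublished manuscript*

**Abstract.** Michel defined the mass of the GJMS operator $P_{2k}$ in dimensions $2k+1\le n\le 2k+3$ and proved a positive mass theorem for $k=2$. We prove positive mass theorems, with rigidity, for every $k\ge3$. They apply in particular near every positive Einstein metric. We also show that Michel's statement itself is false for every $k\ge3$, in each of the three dimensions. On $\mathbb S^3\times\mathbb T^4$ the sixth-order mass can be negative everywhere even though $P_2,P_4,P_6$ are all coercive with positive Green functions.

## 1. Introduction

Let $(M^n,g)$ be closed and connected, with scalar curvature $R$, Yamabe invariant $Y$ and Laplacian $\Delta\ge0$. Let $P=P_{2k}=\Delta^k+\cdots$ be the GJMS operator. Throughout,
$$\nu:=n-2k\in\{1,2,3\},\qquad P1=\tfrac\nu2 Q_{2k}.$$
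We call $P$ *coercive* if all its eigenvalues are positive. A metric is *normalized at $p$* if $\mathrm{Ric}$ and $\mathrm{Sym}\,\nabla\mathrm{Ric}$ vanish at $p$.

Michel [Mi] proved that if $P$ is invertible and $g$ is normalized at $p$, then the Green function satisfies
$$G(p,x)=b_k\,r^{-\nu}+A(p)+o(1),\qquad r=d(p,x),$$
where $b_k|x|^{2k-n}$ is the fundamental solution of $\Delta^k$ on $\mathbb R^n$. He showed that the *mass* $A$ extends to a conformal density. When $A>0$, the Habermann–Jost metric $A^{2/\nu}g$ is therefore canonical in the conformal class. His positive mass theorem is the case $k=2$ of the following statement.

> $(\mathrm{PM}_k)$ If $Y>0$, $P_{2k}$ is invertible and $G>0$, then $A\ge0$, with equality at some point only if $(M,g)$ is conformal to the round sphere.

**Previous results.** The case $k=1$ is a consequence of the Schoen–Yau theorem. For $k=2$, Michel extended work of Humbert–Raulot [HR], and later versions are in [GM1, HY, ALL, GKW1].

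For $k\ge3$, positivity is known for nontrivial spherical space forms [Mi] and for locally conformally flat manifolds with small Poincaré exponent [QR]; see also [Lu]. In the complementary range $n>2k+3$, Gong–Kim–Wei [GKW3] prove positivity along short rays of metrics issuing from the round sphere. Otherwise positive mass is a hypothesis in the existence and compactness theorems of [MV, MP, GKW3], and [MP, GKW3] record that no general theorem is available. The sixth-order counterexample of Gong–Li–Wei [GLW] concerns the hypothesis $G>0$, not the sign of the mass.

**New results.** From now on $k\ge3$. If $Y>0$, let $\Gamma>0$ be the Green function of $P_2$. Let $\hat g_p$ be the scalar-flat metric $\Gamma(p,\cdot)^{4/(n-2)}g$ on $M\setminus\{p\}$, considered up to a constant factor. With the convention that $R_{ijij}$ is sectional curvature, and with $W$ the Weyl tensor, put
$$w=\max\{W_{ikjl}T^{ij}T^{kl}:\ T\text{ symmetric and trace-free},\ |T|=1\}.$$

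**Theorem 1.** *There is $\varepsilon_n>0$ with the following property. Assume that $Y>0$, that $P_{2k}$ is coercive, and that one of the following holds:*

* *(a) $k=3$, and some conformal metric satisfies $R\ge\frac{8(n-1)}{n-4}\,w$;*
* *(b) $\|\mathrm{Rm}(\hat g_p)\|_{L^{n/2}(\hat g_p)}\le\varepsilon_nY$;*
* *(c) $g$ is conformally Einstein.*

*Then $A(p)\ge0$, with equality only if $(M,g)$ is conformal to the round sphere.*

*Moreover, every Einstein metric with $R>0$, including the round one, has a $C^\infty$-neighbourhood on which $P_{2k}$ is coercive and $G>0$, and on which $A>0$ everywhere unless the metric is conformal to the round sphere.*

Apart from that exception, the Habermann–Jost metric thus exists on these neighbourhoods, and the compactness theorem of [MP] applies there unconditionally.

The next theorem shows that conditions such as (a)–(c) cannot be omitted.

**Theorem 2.** *There is a locally homogeneous metric on $\mathbb S^3\times\mathbb T^4$ such that $R,Q_4,Q_6$ are positive constants, $P_2,P_4,P_6$ are coercive with positive Green functions, and the mass of $P_6$ is negative at every point.*

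**Theorem 3.** *For every $k\ge3$ and every $n\in\{2k+1,2k+2,2k+3\}$ there is a closed $n$-manifold with $R>0$ on which $P_{2k}$ is invertible, $G>0$, and $A(p)<0$ at some point. Hence $(\mathrm{PM}_k)$ holds if and only if $k\le2$.*

Coercivity is not claimed in Theorem 3. We obtain a coercive counterexample only for $(k,n)=(3,7)$.

## 2. Preliminaries

### 2.1 The ambient recursion

Let $S$ be the Schouten tensor and $J=\operatorname{tr}S$. The Cotton and Bach tensors are
$$\mathsf C_{kij}=\nabla_kS_{ij}-\nabla_iS_{kj},\qquad B_{ij}=\nabla^k\mathsf C_{kij}+W_{ikjl}S^{kl}.$$
We use the following facts from [GJMS, FG]. The ambient metric is encoded in a family
$$g_\rho=g+2S\rho+\Big(S^2-\frac B{n-4}\Big)\rho^2+\cdots .$$
With $\ell=\frac12\operatorname{tr}_{g_\rho}g_\rho'$, this family is determined through order $\rho^k$ by
$$\rho g_\rho''-\rho g_\rho'g_\rho^{-1}g_\rho'+\big(\rho\ell-\tfrac{n-2}2\big)g_\rho'-\ell g_\rho+\mathrm{Ric}(g_\rho)=0,\qquad \ell'=-\tfrac14|g_\rho'|_{g_\rho}^2. \tag{1}$$
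Set
$$\mathcal Du=2\rho u''+2(1-k+\rho\ell)u'+\big(\Delta_{g_\rho}+\tfrac\nu2\ell\big)u.$$
Each $u_0$ has a unique extension $u=\sum_{j<k}u_j\rho^j$ with $\mathcal Du=O(\rho^{k-1})$, and
$$Pu_0=2^{k-1}(k-1)!^2\,[\rho^{k-1}]\,\mathcal Du. \tag{2}$$

By (1),
$$\ell=J-|S|^2\rho+\Big(\operatorname{tr}S^3+\frac{\langle B,S\rangle}{n-4}\Big)\rho^2+\cdots.$$
For $k=3$, put $D_j=[\rho^j](\Delta_{g_\rho}+\frac\nu2\ell)$. Then (2) reads
$$P_6=(D_0+4J)(D_0+2J)D_0+4(D_0+4J)D_1+4(D_1-2|S|^2)D_0+16D_2. \tag{3}$$

Consider a product of space forms of dimensions $n_1,n_2$, on which $S$ has eigenvalues $s_1,s_2$. There $B$ has eigenvalues $n_2(s_1^2-s_2^2)$ and $-n_1(s_1^2-s_2^2)$, and
$$\Delta_{g_\rho}=-\Big(g-2S\rho+\big(3S^2+\tfrac B{n-4}\big)\rho^2+\cdots\Big)^{ij}\nabla_i\nabla_j. \tag{4}$$

The next lemma is a flat analogue of the second variation formula in [GKW2].

**Lemma 4.** *There is $\kappa=\kappa(n,k)>0$ such that the following holds. On a flat torus let $h=\cos(\xi\cdot x)T$, where $\xi\ne0$ and $T$ is constant, symmetric and trace-free with $T\xi=0$. Then the mean value of $P^{\delta+\epsilon h}1$ is $-\kappa\epsilon^2|\xi|^{2k}|T|^2+O(\epsilon^3)$.*

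*Proof.* Linearizing (1) gives $g_\rho=\delta+\epsilon F(\rho)h+O(\epsilon^2)$, where
$$\rho F''-\tfrac{n-2}2F'+\tfrac12|\xi|^2F=0,\qquad F(0)=1.$$
The Taylor coefficients satisfy $F_j=|\xi|^2F_{j-1}/(j(n-2j))$, so they are positive for $j\le k$.

Since $\ell=O(\epsilon^2)$, the extension of $u_0=1$ is $1+O(\epsilon^2)$. Hence
$$[\rho^{k-1}]\mathcal Du=\Delta u_{k-1}+\tfrac\nu2[\rho^{k-1}]\ell+O(\epsilon^3).$$
The first term has mean zero. By (1),
$$[\rho^{k-1}]\ell=-\frac{\epsilon^2|h|^2}{4(k-1)}\,[\rho^{k-2}](F')^2+O(\epsilon^3),$$
and $[\rho^{k-2}](F')^2$ is a positive multiple of $|\xi|^{2k}$. ∎

### 2.2 A positive parametrix

Assume $Y>0$. Following [HR, Mi, HY], set
$$H_p(x)=H(p,x)=b_k\big(\Gamma(p,x)/b_1\big)^{\nu/(n-2)}>0.$$
This kernel transforms like $G$ under conformal changes.

In a metric normalized at $p$, [Mi, Lemme 2.2 and Théorème 2.3] give
$$P(b_kr^{-\nu})=\delta_p+O(r^{4-n}),\qquad \Gamma(p,\cdot)=b_1r^{2-n}(1+O(r^4)).$$
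The second expansion uses $n\ge7$ and may be differentiated. Hence, in every conformal metric,
$$PH_p=\delta_p+f_p,\qquad |f_p|\le Cr^{4-n},\qquad A(p)=\lim_{x\to p}(G-H)(p,x). \tag{5}$$
These bounds come from Taylor expansion of the metric and from elliptic estimates for $P_2$. They are therefore locally uniform in $(g,p)$ for the $C^\infty$ topology.

Fix $s\in(\frac n{2k},\frac n{n-4})$. Then $H_p$ and $f_p$ depend continuously on $(g,p)$ in $L^s$, and $W^{2k,s}\subset C^0$. If $V$ is bounded and $P-V$ is invertible, the Green function of $P-V$ is
$$G_V=H+E_V,\qquad E_V(p,\cdot)=(P-V)^{-1}(VH_p-f_p). \tag{6}$$
Thus $E_V\in C^0(M\times M)$. It varies continuously in the sup norm when $g$ varies in $C^\infty$, and when $V$ converges boundedly almost everywhere. Invertibility and the condition $G_V>0$ are stable under both kinds of perturbation. We put $A_V(p)=E_V(p,p)$, so that $A_0=A$.

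In an arbitrary metric $\Gamma=b_1r^{2-n}(1+O(r^2))$. So for $\nu=1$ no normalization is needed:
$$A_V(p)=\lim_{x\to p}\big(G_V(p,x)-b_k/r\big). \tag{7}$$

## 3. Proof of Theorem 1

Scale $\hat g_p$ to be $\hat g=H_p^{4/\nu}g$. In inverted normal coordinates $z$ of a normalized metric, $\hat g$ is asymptotically flat of order two, so
$$|\nabla^d\mathrm{Rm}(\hat g)|=O(|z|^{-4-d}).$$

By (6), $G(p,\cdot)=H_p-P^{-1}f_p$ and $A(p)=-\int G(p,\cdot)f_p$. Conformal covariance gives $\int H_pf_p\,dv_g=\frac\nu2\int Q_{2k}(\hat g)\,dv_{\hat g}$. Therefore
$$A(p)=-\frac\nu2\int Q_{2k}(\hat g)\,dv_{\hat g}+\int f_p\,P^{-1}f_p\,dv_g\ \ge\ -\frac\nu2\int Q_{2k}(\hat g)\,dv_{\hat g}, \tag{8}$$
where the inequality uses coercivity.

If $\hat g$ is Ricci-flat, then it is Euclidean by Bishop–Gromov, and $M$ is conformal to the round sphere. In cases (a) and (b) it thus suffices to prove $\int Q_{2k}(\hat g)\le0$, with equality only if $\hat g$ is Ricci-flat. In these two cases all quantities refer to $\hat g$ unless marked otherwise.

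The integrations by parts below involve vector fields of weight $2k-1$ that are at least quadratic in the curvature. These are $O(|z|^{-2k-3})$. They have no flux at infinity, since $n-1\le2k+2$.

**Case (a).** Since $J=0$, formula (3) gives
$$\int Q_6=16\int\Big(\operatorname{tr}S^3+\frac{\langle B,S\rangle}{n-4}\Big).$$
Write $W(S,S)=W_{ikjl}S^{ij}S^{kl}$. Integration by parts, $\operatorname{div}S=0$ and the Ricci identity give
$$\int\langle B,S\rangle=\int\big(W(S,S)-\tfrac12|\mathsf C|^2\big),\qquad \tfrac12\int|\mathsf C|^2=\int\big(|\nabla S|^2+n\operatorname{tr}S^3-W(S,S)\big).$$
Eliminating $\operatorname{tr}S^3$, we get
$$-\frac n{16}\int Q_6=\int\Big(|\nabla S|^2+\frac2{n-4}|\mathsf C|^2-\frac{2(n-2)}{n-4}W(S,S)\Big). \tag{9}$$

Let $g$ be the metric in hypothesis (a), and write $\hat g=\varphi^{4/(n-2)}g$. For compactly supported $u$, the conformal covariance of $P_2$ and of $w$ gives
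$$\int|\nabla u|^2\ \ge\ \frac{n-2}{4(n-1)}\int R_g(\varphi u)^2\,dv_g\ \ge\ \frac{2(n-2)}{n-4}\int wu^2.$$
By cutting off, this extends to $u=|S|=O(|z|^{-4})$, because $n\le9$. Kato's inequality now shows that (9) is nonnegative.

If (9) vanishes, then $\mathsf C=0$, and $\nabla S=\alpha\otimes S$ for some one-form $\alpha$ wherever $S\ne0$. There $\alpha\otimes S$ is totally symmetric. Since $S$ is nonzero and trace-free, this forces $\alpha=0$. So $|S|$ is constant, hence zero.

**Case (b).** The scalar $Q_{2k}$ is a universal combination of complete contractions of
$$\nabla^{d_1}\mathrm{Rm}\otimes\cdots\otimes\nabla^{d_q}\mathrm{Rm},\qquad \sum_a(d_a+2)=2k.$$
Modulo terms with $q\ge2$, its linear part is a multiple of $\Delta^{k-1}R$.

Consider a term with $q=2$, modulo divergences and terms with $q\ge3$. Derivatives then commute and can be moved between the two factors. A derivative contracted with a curvature index lets us replace $\mathrm{Rm}$ by $\mathrm{Ric}$, or $\mathrm{Ric}$ by $R$, using the Bianchi identity. This process leaves only the squared norms of $\nabla^{k-2}\mathrm{Rm}$, $\nabla^{k-2}\mathrm{Ric}$ and $\nabla^{k-2}R$. The Bianchi identity also gives
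$$|\nabla^{k-2}\mathrm{Rm}|^2\equiv4|\nabla^{k-2}\mathrm{Ric}|^2-|\nabla^{k-2}R|^2.$$
Hence, on closed manifolds and also for the scalar-flat metric $\hat g$,
$$\int Q_{2k}=-\alpha\int|\nabla^{k-2}\mathrm{Rm}|^2+\beta\int|\nabla^{k-2}R|^2+\int(\text{terms with }q\ge3),$$
with universal constants $\alpha,\beta$. The metrics of Lemma 4 have $R=O(\epsilon^2)$, so $\alpha>0$.

In a term with $q\ge3$ we have $\sum d_a\le2k-6$. After integrating by parts we may assume that every $d_a\le k-2$. Put
$$N_d=\|\nabla^d\mathrm{Rm}\|_{2k/(d+2)},\qquad X=N_0^k,\qquad Z=N_{k-2}^2.$$
Hamilton's interpolation inequality [Ha, §12] gives $N_d^2\le C_nN_{d-1}N_{d+1}$ for $0<d<k-2$. Its proof is one integration by parts, which the decay permits. By Hölder's inequality, a term with $q\ge3$ is at most $C_nX^{1-\vartheta}Z^\vartheta$, where $\vartheta=\frac{k-q}{k-2}<1$. Thus
$$\int Q_{2k}\le-\tfrac\alpha2Z+C_nX.$$

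Since $\hat g$ is scalar-flat, $Y\|u\|_{2n/(n-2)}^2\le C_n\|\nabla u\|_2^2$. Apply this $k-2$ times, to suitable powers of $|\nabla^d\mathrm{Rm}|$. We obtain
$$\|\mathrm{Rm}\|^2_{2n/(\nu+4)}\le C_nY^{2-k}Z.$$
By Hölder's inequality,
$$X\le\|\mathrm{Rm}\|_{n/2}^{k-2}\,\|\mathrm{Rm}\|_{2n/(\nu+4)}^2\le C_n\varepsilon_n^{k-2}Z.$$
For small $\varepsilon_n$ this yields $\int Q_{2k}\le-\frac\alpha4Z$. Finally, $Z=0$ forces $\mathrm{Rm}=0$.

**Case (c).** A comparison argument for the second-order mass of Einstein four-manifolds appears in [GM2]. Here we use heat kernels.

Assume $\mathrm{Ric}=(n-1)g$. By [Go],
$$P=\prod_{i=0}^{k-1}(\Delta+c_i),\qquad c_i=\big(\tfrac n2+i\big)\big(\tfrac n2-i-1\big)>0.$$
So $P$ is coercive and $G=\int_0^\infty\omega(t)K_t\,dt>0$. Here $K_t$ is the heat kernel and $\omega>0$ is the convolution of the functions $e^{-c_it}$ on $(0,\infty)$. On the unit sphere this integral equals $b_k\varrho^{-\nu}$, where $\varrho=2\sin(r/2)$.

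On $M$ we have $\Delta r=-(n-1)\cot r+O(r^3)$, so $P_2(b_1\varrho^{2-n})=\delta_p+O(r^{4-n})$ near $p$. It follows that $\Gamma=b_1\varrho^{2-n}+O(r^{6-n})$ and $H_p=b_k\varrho^{-\nu}+o(1)$.

The Cheeger–Yau theorem [CY] states that $K_t(p,x)\ge K_t^{\mathbb S^n}(r)$. Fatou's lemma gives
$$A(p)\ge\int_0^\infty\omega(t)\big(K_t(p,p)-K_t^{\mathbb S^n}(0)\big)\,dt.$$
The bracket is nonnegative and tends to $\operatorname{Vol}(M)^{-1}-\operatorname{Vol}(\mathbb S^n)^{-1}$ as $t\to\infty$. By Bishop's theorem this limit is positive unless $M$ is the round sphere.

**Neighbourhoods.** By §2.2, the conditions "$P$ is coercive", "$G>0$" and "$A>0$" are open. This settles every positive Einstein metric except the round sphere.

Near the round metric, the density $|\mathrm{Rm}(\hat g_p)|^{n/2}\,dv_{\hat g_p}/dv_g$ is uniformly bounded, being $O(r^{2n}\cdot r^{-2n})$. It tends to zero away from $p$ as $g$ tends to the round metric. Hence (b) holds at every $p$ for all $g$ in a neighbourhood. ∎

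## 4. Realizing a potential by oscillating the metric

The following construction is analogous to high-frequency backreaction in general relativity [Bu].

Take finitely many triples $(f_a,T_a,T_a')$, $a=1,2,\dots$. Here $T_a,T_a'$ are smooth trace-free symmetric tensors on $M$. The function $f_a$ is defined near their supports, takes values in $\mathbb R/2\pi\mathbb Z$, and has $df_a\ne0$. We require that $T_a$ and $T_a'$ annihilate $\nabla f_a$. For large integers $N$, put $N_a=N^a$ and $g_N=g+h_N$, where
$$h_N=\sum_aN_a^{-k}\big(\cos(N_af_a)T_a+\sin(N_af_a)T_a'\big),\qquad V=\kappa\sum_a|df_a|^{2k}\big(|T_a|^2+|T_a'|^2\big). \tag{10}$$
The metrics $g_N$ are bounded in $C^k$ and converge to $g$ in $C^{k-1}$, hence in $C^2$.

Every $V=v^2$ with $v$ smooth arises in this way, with $\operatorname{supp}h_N\subset\operatorname{supp}v$. Indeed, choose a partition $\sum\chi_a^2=1$ subordinate to small charts, and let $f_a$ be a coordinate function. Take $T_a'=0$ and $T_a=\kappa^{-1/2}|df_a|^{-k}v\chi_aT_a^0$, where $T_a^0$ is an admissible tensor of unit length.

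**Proposition 5.** *Suppose that $Y(g)>0$, that $P^g-V$ is invertible, and that $G_V>0$. Then for large $N$ the operator $P^{g_N}$ is invertible and has a positive Green function. It is coercive if $P^g-V$ is. Its mass $A_N$ satisfies:*

* *(i) $A_N(p)\to A_V(p)$ if all the $T_a,T_a'$ vanish near $p$;*
* *(ii) $A_N\to A_V$ uniformly on $M$ if $n=2k+1$.*

*Proof.* **Step 1: divergence form.** Let $\nabla$ be the connection of $g$ and write $h=h_N$. The operator $\mathcal L_N=(dv_{g_N}/dv_g)P^{g_N}$ is symmetric with respect to $dv_g$.

By naturality and scaling, $u\,\mathcal L_N\zeta$ is a sum of monomials in the derivatives of $u,\zeta,h$, with coefficients smooth in $(x,h)$. Each monomial has at most $2k$ derivatives in total. If one factor carries more than $k$ derivatives, integrate by parts until it carries $k$. The other factors then carry at most $k$ together. Thus
$$\int u\,\mathcal L_N\zeta\,dv_g=\sum_{i,j\le k}\int a_{ij}*\nabla^iu*\nabla^j\zeta\,dv_g. \tag{11}$$
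Here $a_{ij}$ is polynomial in $\nabla h,\dots,\nabla^kh$, and each of its monomials has at most $2k-i-j$ derivatives.

The coefficients are uniformly bounded, and the leading ones are uniformly Lipschitz and elliptic. The $L^q$ theory of divergence-form operators (see [DK]) gives, for $1<q<\infty$,
$$\|u\|_{W^{k,q}}\le C\big(\|\mathcal L_Nu\|_{W^{-k,q}}+\|u\|_{L^q}\big). \tag{12}$$
This estimate and its interior versions are uniform in $N$.

**Step 2: for smooth $\zeta$, we have $\mathcal L_N\zeta\to(P^g-V)\zeta$ strongly in $W^{-k,q}$.** Since $\nabla^kh\to0$ weak-$*$, each $a_{ij}$ converges weak-$*$ to its value for $g$, apart from the terms quadratic in $\nabla^kh$.

Those terms occur only in $a_{00}$. Up to a uniformly small error they form a universal quadratic expression $\mathcal B(\nabla^kh)$, the same as on a flat torus. Take $u=\zeta=1$ in (11) on a flat torus. Lemma 4 then gives
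$$\tfrac12\mathcal B(\xi^{\otimes k}\otimes T)=-\kappa|\xi|^{2k}|T|^2$$
for trace-free $T$ with $T\xi=0$. Cross terms between different waves in (10) tend weakly to zero. Hence $\mathcal B(\nabla^kh_N)\to-V$ weak-$*$.

For the terms of (11) with $i<k$, weak convergence of the coefficients gives strong convergence in $W^{-k,q}$, by Rellich's theorem. For $i=k$, everything converges uniformly except a term $c(x)*\nabla^kh\,\zeta$.

This last term contributes $(\nabla^k)^*(c*\nabla^kh\,\zeta)$. That is a sum of fixed smooth functions multiplied by $N_a^le^{\pm iN_af_a}$, with $l\le k$. The terms with $l=k$ are given by $\zeta$ times the principal symbol of the linearization of $g\mapsto P^g1$. This is the symbol of the linearization of a multiple of $\Delta^{k-1}R$, so it vanishes on trace-free transverse tensors. The other terms are $O(N_a^{l-k})$ in $W^{-k,q}$, by nonstationary phase. This proves Step 2.

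By symmetry of $\mathcal L_N$, it follows that
$$u_N\rightharpoonup u\text{ in }W^{k,q}\quad\Longrightarrow\quad\mathcal L_Nu_N\to(P^g-V)u\text{ as distributions}. \tag{13}$$

**Step 3: invertibility.** Suppose that $\|u_N\|_{W^{k,q}}=1$ and $\mathcal L_Nu_N\to0$ in $W^{-k,q}$ along a subsequence. By (13), every weak limit is zero. Then $u_N\to0$ in $L^q$, which contradicts (12). So for large $N$ the inverses $\mathcal L_N^{-1}:W^{-k,q}\to W^{k,q}$ exist and are uniformly bounded.

Suppose that the lowest eigenvalue of $\mathcal L_N$ is nonpositive for infinitely many $N$. Gårding's inequality bounds these eigenvalues, and bounds the normalized eigenfunctions in $W^{k,2}$. By (13), $P^g-V$ then has a nonpositive eigenvalue. This proves the claim about coercivity.

**Step 4: Green functions.** Let $p_N\to p$, and let $G_N$ be the Green function of $P^{g_N}$. Choose smoothly convergent charts $x$ centred at $p_N$ in which $g_N=\delta+O(|x|^2)$ and $\partial g_N=O(|x|)$, uniformly in $N$. Quadratic changes of a fixed chart suffice. Let $\Phi_N$ be $b_k|x|^{-\nu}$ times a fixed cutoff.

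Apply Step 1 with the Euclidean metric as background. Then $a_{ij}$ differs from its Euclidean value by $O(|x|^{2-(2k-i-j)})$. Therefore
$$\mathcal L_N\Phi_N=\delta_{p_N}+\sum_{|\alpha|\le k}\partial^\alpha F_\alpha,\qquad|F_\alpha|\le C|x|^{2-n+|\alpha|}.$$
By Sobolev embedding the sum is bounded in $W^{-k,q}$, where $n/q=n-k-\frac32$. So
$$e_N:=G_N(p_N,\cdot)-\Phi_N$$
is bounded in $W^{k,q}$. By (13) and interior estimates, $G_N(p_N,\cdot)\to G_V(p,\cdot)$ as distributions and locally uniformly away from $p$.

If $\nu=1$, then $W^{k,q}\subset C^{1/2}$, so $e_N$ converges uniformly. By (7), $A_N(p_N)=e_N(p_N)\to A_V(p)$. This proves (ii).

If $\nu\ge2$, then $e_N$ is bounded in $L^{n/(\nu-3/2)}$. Rescaled interior estimates on the ball $B(x,|x|/2)$ give $|e_N(x)|\le C|x|^{3/2-\nu}$.

In all cases, $G_N>0$ on a fixed neighbourhood of the diagonal. Away from the diagonal, positivity follows from $G_V>0$ and the convergence above.

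Finally, in case (i), the difference $G_N(p,\cdot)-G_V(p,\cdot)$ solves the fixed equation $P^gu=0$ near $p$. It tends to zero weakly, hence smoothly near $p$. Its value at $p$ is $A_N(p)-A_V(p)$. ∎

## 5. Proof of Theorem 2

### 5.1 The symbol

Consider $\mathbb S^3\times\mathbb R^4$ with the unit sphere. Here $J=\frac12$. The eigenvalues of $S$ are $\frac3{10},-\frac1{10}$, and those of $B$ are $\frac8{25},-\frac6{25}$.

Let $\sigma=j^2-1$, $j\ge1$, be a Laplace eigenvalue of $\mathbb S^3$, and let $x=|\xi|^2$ for $\xi\in\mathbb R^4$. By (4),
$$D_0=\sigma+x+\tfrac14,\qquad D_1=-\tfrac35\sigma+\tfrac15x-\tfrac{31}{200},\qquad D_2=\tfrac{113}{300}\sigma-\tfrac1{20}x+\tfrac{41}{400}.$$
Put $y=x+j^2$. Substitution in (3) gives
$$P_6=y^3+\tfrac{47}{20}y^2-\big(\tfrac{32}5j^2+\tfrac{53}{400}\big)y+\tfrac{392}{75}j^2-\tfrac{8981}{4800}.$$
For the constant potential $V=\frac{448}{3375}$ the symbol factors:
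$$P_6-V=\prod_{i=1}^3\big(x+\mu_i(j)\big),\qquad \mu_2=j^2-\tfrac{49}{60},\qquad \mu_{1,3}=j^2+\tfrac{19}{12}\mp\sqrt{\tfrac{32}5j^2+\tfrac4{75}}. \tag{14}$$
Each $\mu_i(j)$ is positive and increasing in $j$.

Define
$$a_j=j^2\int_0^\infty\frac{x\,dx}{\prod_i(x+\mu_i)}=j^2\sum_i\frac{\mu_i\log\mu_i}{\prod_{l\ne i}(\mu_l-\mu_i)}.$$
The first four values follow, with $a_j$ accurate to $10^{-4}$.

| $j$ | $\mu_1$ | $\mu_2$ | $\mu_3$ | $a_j$ |
|---|---|---|---|---|
| 1 | 0.04299 | 0.18333 | 5.12367 | 0.5924 |
| 2 | 0.51842 | 3.18333 | 10.64825 | 0.5407 |
| 3 | 2.99035 | 8.18333 | 18.17631 | 0.5167 |
| 4 | 7.46141 | 15.18333 | 27.70526 | 0.5091 |

**Lemma 6.** *We have $a_j\ge\frac12$ for $j\ge5$, and $\sum_{j\ge5}(a_j-\frac12)<0.042$.*

*Proof.* Let $X=\sum t_i\mu_i$, with $(t_1,t_2,t_3)$ uniformly distributed on the standard simplex. Feynman's formula $\prod(x+\mu_i)^{-1}=\mathbb E(x+X)^{-3}$ gives $2a_j=j^2\,\mathbb E(1/X)$.

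The mean of $X$ is $m=j^2+\frac{47}{60}$. With $\alpha=\frac{32}5m-\frac{76}{25}$, its central moments of orders $2,3,4$ are
$$\frac\alpha6,\qquad\frac{256m-224}{250},\qquad\frac{\alpha^2}{15}.$$
For $j\ge5$ we have $X\ge\mu_1\ge m/2$. Put $\eta=(X-m)/m$ and take expectations in
$$\frac mX=1-\eta+\eta^2-\eta^3+\eta^4\frac mX.$$
This gives
$$1+\frac1m-\frac{1.03}{m^2}\le\mathbb E\frac mX\le1+\frac{16}{15m}+\frac{5.5}{m^2}.$$
Multiplying by $j^2/m=1-\frac{47}{60m}$ yields
$$0\le a_j-\frac12\le\frac{17}{120j^2}+\frac{11}{4j^4}.$$
The sum of the right side over $j\ge5$ is less than $0.0314+0.0099$. ∎

### 5.2 The Green function of $P_6-V$

Let $\omega_j$ be the convolution of the three functions $e^{-\mu_i(j)t}$ on $(0,\infty)$. The kernel of $\prod_i(\Delta+\mu_i(j))^{-1}$ on $\mathbb R^4$ is
$$\gamma_j(z)=\int_0^\infty\omega_j(t)(4\pi t)^{-2}e^{-|z|^2/4t}\,dt.$$
It satisfies $0<\gamma_j(z)\le Ce^{-cj|z|}$ and $16\pi^2j^2\gamma_j(0)=a_j$.

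Put $\bar\gamma_j=\gamma_j/\gamma_j(0)$ and $\varphi_j(\theta)=\frac{\sin j\theta}{j\sin\theta}$, where $\theta$ is the distance on $\mathbb S^3$. Expanding in spherical harmonics, the Green function $\widetilde G$ of $P_6-V$ on $\mathbb S^3\times\mathbb R^4$ satisfies
$$32\pi^4\,\widetilde G(\theta,z)=\sum_{j\ge1}a_j\,\bar\gamma_j(z)\,\varphi_j(\theta). \tag{15}$$

**The constant term is negative.** We have $\sum_j\varphi_j=\frac{\pi-\theta}{2\sin\theta}$ for $0<\theta<\pi$, and $|\varphi_j|\le1$. Hence, as $\theta\to0$,
$$32\pi^4\,\widetilde G(\theta,0)=\frac\pi{4\theta}-\frac14+\sum_{j\ge1}\Big(a_j-\frac12\Big)+o(1).$$
The leading term agrees with $b_3=1/(128\pi^3)$. By the table and Lemma 6, the constant term is less than $-0.25+0.160+0.042<0$.

**The Green function is positive.** We first show that $\bar\gamma_j(z)$ is nonincreasing in $j$.

Suppose that $\tilde\omega$ is obtained from a convolution $\omega$ of exponentials by raising one exponent from $\mu$ to $\tilde\mu$. The resolvent identity gives
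$$\frac{\omega(t)}{\tilde\omega(t)}=1+(\tilde\mu-\mu)\int_0^te^{-\mu u}\,\frac{\tilde\omega(t-u)}{\tilde\omega(t)}\,du.$$
The function $\tilde\omega$ is log-concave, being a convolution of log-concave functions. So this ratio is nondecreasing in $t$. Raising the three exponents in turn shows that $\omega_j/\omega_{j+1}$ is nondecreasing.

Now $\bar\gamma_j(z)$ is the mean of the nondecreasing function $t\mapsto e^{-|z|^2/4t}$ for the probability measure proportional to $\omega_j(t)t^{-2}dt$. Chebyshev's correlation inequality gives $\bar\gamma_j\ge\bar\gamma_{j+1}$.

Next, the classical Fejér–Jackson inequality states that $\sum_{j\le L}\frac{\sin j\theta}j>0$ on $(0,\pi)$ for every $L$. The sequence
$$(a_j')=(a_2,a_2,a_3,a_4,\tfrac12,\tfrac12,\dots)$$
is positive and nonincreasing. Abel summation therefore gives $\sum_{j\le L}a_j'\varphi_j\ge0$. Since $\varphi_1=1$, Lemma 6 yields
$$\sum_{j\le L}a_j\varphi_j\ge a_1-a_2-0.042>0.009\qquad\text{for all }L\text{ and }\theta.$$
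A second Abel summation, in (15), gives $32\pi^4\widetilde G\ge0.009\,\bar\gamma_1(z)>0$ for $z\ne0$. By continuity this also holds at $z=0$, away from the pole.

### 5.3 The metric

Let $\mathbb T^4=\mathbb R^4/(2\pi\Lambda\mathbb Z)^4$, with $\Lambda$ a large integer. On $\mathbb S^3\times\mathbb T^4$ the operator $P_6-V$ is coercive, by (14). Its Green function is the sum of the lattice translates of $\widetilde G$, so it is positive. The nontrivial translates contribute $O(e^{-c\Lambda})$ at the pole. By (7), $A_V$ is a negative constant once $\Lambda$ is large.

Fix such a $\Lambda$, choose $t$ with $4\kappa t^2=V$, and set
$$g_N=g+tN^{-3}\big(\cos(Nz_3)(dz_1^2-dz_2^2)+2\sin(Nz_3)\,dz_1dz_2\big).$$
This has the form (10). By Proposition 5, for large $N$ the operator $P_6^{g_N}$ is coercive, its Green function is positive, and its mass is negative everywhere.

On the universal cover, a translation in $z_3$ combined with a suitable rotation in $(z_1,z_2)$ preserves $g_N$. So do the other translations and the isometries of $\mathbb S^3$. Thus $g_N$ is locally homogeneous, and $R,Q_4,Q_6$ are constant.

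Since $g_N\to g$ in $C^2$, we have $R\to6$ and $Q_4=\frac72J^2-2|S|^2\to\frac{51}{200}$. Coercivity of $P_6$ gives $Q_6>0$. Because $R>0$, the operator $P_2$ is coercive with positive Green function. By [GM1], $R>0$ and $Q_4>0$ imply the same for $P_4$. ∎

## 6. Proof of Theorem 3

### 6.1 A starting metric

**Lemma 7.** *For each admissible $(k,n)$ there is a closed connected $(M,g)$ with $R>0$ and $P1>0$ that carries a smooth function $\phi_0\ge0$ vanishing on a hypersurface and satisfying $P\phi_0>0$.*

*Proof.* **The case $k=3$.** We use the non-monotonicity of the symbol observed in [GLW] for $n=7$. Take $\mathbb S^2\times\mathbb T^{n-2}$, with the sphere of curvature $n-1$. Then $J=1$, and $S$ has eigenvalues $1$ and $-\frac1{n-2}$.

By (3) and (4), $P_6$ multiplies $\cos(\xi\cdot z)$ by $c_0-c_1|\xi|^2+O(|\xi|^4)$, where
$$(c_0,c_1)=\big(\tfrac{849}{40},\tfrac{1197}{100}\big),\quad\big(\tfrac{95}3,\tfrac{91}9\big),\quad\big(\tfrac{10053}{280},\tfrac{7249}{980}\big)\qquad\text{for }n=7,8,9.$$
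On a large torus, $\phi_0=1+\cos(\xi\cdot z)$ with small $\xi\ne0$ has the required properties.

**The case $k\ge4$.** Put $m=4$ if $n=9$, and $m=5$ otherwise. The product $\mathbb S^{n-m}\times\mathbb H^m$ is $(\mathbb R^n\setminus\mathbb R^{m-1},\,y^{-2}\delta)$, where $y$ is the distance to $\mathbb R^{m-1}$.

On functions of $\mathbb H^m$, the invariant operator $P$ is a polynomial in $\Delta$. Conformal covariance gives $Py^s=y^{n/2+k}\Delta_{\mathbb R^n}^ky^{s-\nu/2}$, which identifies this polynomial (compare [CM]):
$$P=\prod_{i=0}^{k-1}(\Delta-\lambda_i),\qquad\lambda_i=\big(\tfrac\nu2+2i\big)\big(m-1-\tfrac\nu2-2i\big).$$
Here $\lambda_0,\lambda_1>0$, and $\lambda_i<0$ for $i\ge2$. So $P1>0$.

Let $u_\lambda$ be the radial solution of $\Delta u=\lambda u$ on $\mathbb H^m$ with $u(o)=1$. Put $\psi=u_{\lambda_0}-u_{\lambda_1}$ if $\lambda_0\ne\lambda_1$, and $\psi=\partial_\lambda u_\lambda|_{\lambda_0}$ otherwise. Then $\psi\not\equiv0$, $P\psi=0$ and $\psi(o)=0$. Since $\lambda_0,\lambda_1>0$, the function $\psi$ tends to zero at infinity together with all its derivatives.

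Multiply $\psi$ by a constant so that $\max\psi=1$. The maximum is attained on a sphere of positive radius. Let $\chi$ be a cutoff equal to $1$ on a sufficiently large ball, with uniformly bounded derivatives. Then $\phi_0=1-\chi\psi\ge0$ satisfies $P\phi_0>0$.

By residual finiteness there are closed hyperbolic manifolds $X^m$ of arbitrarily large injectivity radius. Transplant $\phi_0$ to $\mathbb S^{n-m}\times X$. The scalar curvature is positive unless $n=10$, where it is zero. In that case shrink the sphere slightly. This makes $R>0$ and preserves the strict inequalities. ∎

Fix such an $(M,g)$. We will find a continuous $V>0$ such that $P-V$ is invertible, $G_V>0$ and $A_V(p)<0$ for some $p$. Potentials are taken in the Hilbert space $W^{l,2}(M)$, with $l>n/2$ fixed.

### 6.2 Lyapunov–Schmidt reduction

Let $\mathcal L=P-V$ have kernel $\mathcal K$, with orthogonal projection $\Pi$. For small $U$, let $\mathcal R_U$ be the inverse of $(1-\Pi)(\mathcal L-U)$ on $\mathcal K^\perp$, extended by zero on $\mathcal K$. Put
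$$\Psi_U=(1+\mathcal R_UU)|_{\mathcal K},\qquad\mathsf M(U)=-\Pi U\Psi_U.$$
Then $\mathsf M(U)$ is symmetric and $(\mathcal L-U)\Psi_U=\mathsf M(U)$. Consequently
$$\ker(\mathcal L-U)=\Psi_U\ker\mathsf M(U),\qquad(\mathcal L-U)^{-1}=\mathcal R_U+\Psi_U\mathsf M(U)^{-1}\Psi_U^*, \tag{16}$$
the second formula holding when $\mathsf M(U)$ is invertible.

The differential of $\mathsf M$ at $0$ sends $U$ to the form $(\psi,\psi')\mapsto-\int U\psi\psi'$. As in (6), the kernel of $\mathcal R_U$ is $H+O(1)$, uniformly for small $U$. We write $\mathcal K\mathcal K$ for the span of the products of two elements of $\mathcal K$.

### 6.3 A two-dimensional kernel

**Lemma 8.** *There is $V>0$ such that $\ker(P-V)$ has dimension two and contains a positive function.*

*Proof.* Consider the open convex set
$$\mathcal C=\{\phi\in W^{l+2k,2}:\ \phi>0,\ P\phi>0\}.$$
For $\phi\in\mathcal C$ put $V_\phi=P\phi/\phi$. Let $d(\phi)\ge1$ be the dimension of $\ker(P-V_\phi)$, and let $\iota(\phi)$ be the number of negative eigenvalues of $P-V_\phi$.

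*The index $\iota$ is unbounded.* For small $\eta>0$ we have $\phi_0+\eta\in\mathcal C$ and $V_{\phi_0+\eta}\ge c/(t^2+\eta)$, where $t$ is the distance to the hypersurface. Choose a space of smooth functions, of any given finite dimension, that restricts injectively to the hypersurface. On its unit sphere, $\int V_{\phi_0+\eta}u^2\to\infty$ uniformly as $\eta\to0$. So $P-V_{\phi_0+\eta}$ is negative definite on this space for small $\eta$.

*Near a point $\phi$ with $d(\phi)=d_0\ge3$, the set $\{d=d_0\}$ lies in a submanifold of codimension two.* The variations $\dot V=\mathcal L\dot\phi/\phi$ fill the $L^2$-orthogonal complement of $\phi\mathcal K$. So the map $\phi'\mapsto\mathsf M(V_{\phi'}-V_\phi)$ has differential of rank $\dim(\mathcal F\mathcal F/\mathcal F)$ at $\phi$, where $\mathcal F=\phi^{-1}\mathcal K$ contains $1$. We must show that this rank is at least two.

Suppose it is at most one. Then multiplication induces a scalar symmetric bilinear form on $\mathcal F/\mathbb R$. Diagonalizing it gives a basis $1,F_1,\dots,F_{d_0-1}$ of $\mathcal F$ with $F_iF_j\in\mathcal F$ for $i\ne j$. There are two cases.

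* If $F_2^2\in\mathcal F$, then multiplication by $F_2$ preserves $\mathcal F$.
* Otherwise $\mathcal F\mathcal F=\mathcal F+\mathbb RF_2^2$. Since $F_1F_2^2=(F_1F_2)F_2$, multiplication by $F_1$ preserves $\mathcal F\mathcal F$.

In either case a nonconstant continuous function on the connected manifold $M$ satisfies a polynomial equation. This is impossible.

*Conclusion.* Suppose that $d$ never equals $2$. Call a point of $\mathcal C$ *good* if it has a neighbourhood in which $\{d=1\}$ is dense and $\iota$ is constant on $\{d=1\}$. Points with $d=1$ are good.

Assume that all points with $d<d_0$ are good, and let $d(\phi)=d_0\ge3$. In a suitable neighbourhood of $\phi$, the complement of the codimension-two submanifold is dense and connected, and consists of good points. So $\phi$ is good.

By induction every point is good. Since $\mathcal C$ is connected, $\iota$ is constant on a dense subset of $\mathcal C$. Lower semicontinuity then makes $\iota$ bounded, a contradiction. ∎

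**Lemma 9.** *One can choose $V>0$ so that $\ker(P-V)$ has a basis $\phi,\psi$, where $\phi>0$ and $\psi\ge0$ vanishes at exactly one point.*

*Proof.* Start from Lemma 8. For any basis $\phi,\psi$ with $\phi>0$, the functions $\phi^2,\phi\psi,\psi^2$ are linearly independent, because $\psi/\phi$ is continuous and nonconstant. So $\mathsf M$ is a submersion at $0$, and $\mathcal N=\mathsf M^{-1}(0)$ is a Hilbert manifold near $0$.

Along $\mathcal N$ the kernel has a smooth frame $\phi_U,\psi_U$ with $\phi_U>0$. The function
$$\mu(U)=\min_M\psi_U/\phi_U$$
is locally Lipschitz on $\mathcal N$. A locally Lipschitz function on a separable Hilbert space is Gâteaux differentiable on a dense set [BL, Chapter 6]. Recentre at a point of differentiability, and subtract $\mu(0)\phi_U$ from $\psi_U$. Write $\phi,\psi$ for the frame at the new centre. Then $\min\psi=0$.

Suppose that $\psi$ has more than one zero. Its zero set then has two distinct boundary points $x,y$, since $M$ minus a point is connected.

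Let $\dot U\perp\mathcal K\mathcal K$ be any tangent vector to $\mathcal N$. Differentiating the kernel equation gives $\dot\psi\in\mathcal R_0(\dot U\psi)+\mathcal K$. Differentiability of $\mu$ gives
$$\dot\psi(x)/\phi(x)=\dot\mu=\dot\psi(y)/\phi(y).$$
Elements of $\mathcal K$ contribute equally to the two sides. Hence $\int\dot U\psi\,\Theta=0$, where
$$\Theta=\frac{\mathcal R_0(x,\cdot)}{\phi(x)}-\frac{\mathcal R_0(y,\cdot)}{\phi(y)}.$$
It follows that $\psi\Theta\in\mathcal K\mathcal K$. So on $\{\psi>0\}$,
$$\Theta=\alpha\,\phi^2/\psi+\beta\phi+\gamma\psi$$
for some constants $\alpha,\beta,\gamma$. The right side is bounded above or bounded below. But $\Theta\to+\infty$ at $x$ and $\Theta\to-\infty$ at $y$, and both points lie in the closure of $\{\psi>0\}$. This is a contradiction. ∎

### 6.4 End of the proof

Take $V,\phi,\psi$ from Lemma 9, and let $p$ be the zero of $\psi$. Let $K,\tau>0$, with $\tau$ small and $K\tau\le1$. The operator on $\mathcal K$ with integral kernel
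$$\tau^{-1}(\phi\otimes\psi+\psi\otimes\phi)-K\,\phi\otimes\phi$$
is invertible, and its inverse is $O(\tau)$ uniformly in $K$. Since $\mathsf M$ is a submersion, this inverse equals $\mathsf M(U)$ for some $U=O(\tau)$. Then $\Psi_U=1+O(\tau)$, and (16) gives
$$G_{V+U}(x,y)=H(x,y)+\frac{\phi(x)\psi(y)+\psi(x)\phi(y)}\tau-K\phi(x)\phi(y)+e(x,y).$$
Here $|e|\le C_0$, with $C_0$ independent of $K$ and $\tau$.

Fix $K>C_0/\phi(p)^2$. Then $A_{V+U}(p)<0$.

The second term is nonnegative and vanishes only at $(p,p)$. On a neighbourhood of $(p,p)$ independent of $\tau$, we have $H>K\phi\otimes\phi+C_0$. Outside this neighbourhood the second term is at least $c/\tau$. So for small $\tau$ we have $G_{V+U}>0$ everywhere, and also $V+U>0$.

Now approximate $V+U$, boundedly almost everywhere, by potentials $v^2$ with $v$ smooth and vanishing near $p$. By §2.2 we can choose $v$ so that $P-v^2$ is invertible, $G_{v^2}>0$ and $A_{v^2}(p)<0$.

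Proposition 5(i) then gives smooth metrics $g_N$ for which $P_{2k}$ is invertible, the Green function is positive, and the mass at $p$ is negative. Since $g_N\to g$ in $C^2$, their scalar curvature is positive for large $N$. ∎
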